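\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs,array}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OOO}{\mathscr O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\muu}{\boldsymbol\mu}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\lin}{\text{---}}
\newcommand{\up}[2]{\begin{array}[b]{@{}c@{}}#1\\[-3pt]|\\[-3pt]#2\end{array}}
\newcommand{\num}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Threefold extremal contractions\\ of types (kAD) and (k3A)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:X\to Z$ be a $K$-negative contraction of a terminal threefold, considered near an irreducible one-dimensional fiber $C$. We classify the divisorial contractions and $\QQ$-conic bundles of types (kAD) and (k3A) by means of a general member $H\in|\OOO_X|$ through $C$. These were the last untreated cases in the classification of such germs. There are seven dual graphs, four of which depend on an arbitrary odd index, and all of them occur. For six of them $H$ is not normal. We also construct divisorial germs of type (IC), which were believed not to exist.
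\end{abstract}
\maketitle

\section{Introduction}

\num{1.1.} An \emph{extremal curve germ} $(X,C)$ is the analytic germ of a terminal threefold along a complete curve $C=f^{-1}(o)_{\rm red}$, where $f:(X,C)\to(Z,o)$ is a contraction and $-K_X$ is $f$-ample. If $f$ is birational, the germ is \emph{flipping} or \emph{divisorial} according as the exceptional locus has dimension one or two. If $\dim Z=2$, it is a \emph{$\QQ$-conic bundle germ}. Unless stated otherwise, $C$ is irreducible.

\num{1.2.} These germs are divided into types by their singular points and by the general member of $|-K_X|$ \cite{Mor88,KM92,MP08,MP09}. Within a type, one classifies them by describing $H=f^{-1}(T)$, where $T\subset Z$ is a general hyperplane section through $o$. This has been done for germs with at most one non-Gorenstein point (see \cite{MP14} and the survey \cite{MP19}), for type (k2A) \cite{Mor02}, for $\QQ$-conic bundles over a singular base \cite{MP08}, and for flipping germs of type (kAD) \cite[\S9]{KM92}. Germs of type (k3A) are never flipping \cite{KM92}.

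What remains are the divisorial contractions and $\QQ$-conic bundles of types (kAD) and (k3A). Such a germ has two non-Gorenstein points: a point $P$ of odd index $m=2n+1\ge3$, and a point $R$ of index $2$ and axial multiplicity $l\ge1$. We classify these germs below.

\num{1.3.} Let $\Delta(H,C)$ be the dual graph of the complete curves on the minimal resolution of the normalization of $H$. Vertices $\bullet$ are $(-1)$-curves mapping onto $C$. A vertex $\circ_a$ is an exceptional rational curve of self-intersection $-a$; we call $a$ its weight and write $\circ=\circ_2$. We say that $H$ is \emph{nodal}, \emph{cuspidal} or \emph{tacnodal} if its transversal singularity at a general point of $C$ is a node, a cusp or a tacnode. The symbol $\Theta\lin$ stands for two tails $\circ\lin\bullet\lin$ if $H$ is nodal, and for one tail $\circ\lin\circ\lin\circ\lin\bullet\lin$ if $H$ is cuspidal. For $n=1$, an underbraced chain with weights $a,2,\dots,2,3$ means a single vertex of weight $a+1$. If $f$ is divisorial, $\Gamma\subset Z$ denotes the image of the exceptional divisor.

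\num{1.4. Theorem.} \emph{Let $(X,C)$ be an extremal curve germ of type {\rm(kAD)} or {\rm(k3A)} which is not flipping. Then one of the following holds.}

\medskip\noindent\textbf{$H$ is normal:}

\num{1.4.1.} \emph{$m=5$, $f$ is divisorial, $T$ is Du Val of type $\mathrm A_1$, $\mult_o\Gamma=3$,}
\[
\circ_4\lin\bullet\lin\circ\lin\circ\lin\up{\circ}{\circ_3}\lin\up{\circ}{\circ_3}\lin\circ_4
\]

\noindent\textbf{$H$ is not normal:}

\num{1.4.2.} \emph{$m\ge3$, $f$ is divisorial, $T$ is Du Val of type $\mathrm D_4$, $\Gamma$ is smooth, $H$ is nodal or cuspidal,}
\[
\Theta\lin\underbrace{\up{\circ_{n+1}}{\circ_5}\lin\circ\lin\cdots\lin\circ\lin\up{\circ}{\circ_3}}_{n}\lin\circ
\]

\num{1.4.3.} \emph{$m\ge3$, $f$ is a $\QQ$-conic bundle, and either $H$ is nodal,}
\[
\circ_{n+1}\lin\up{\up{\circ}{\bullet}}{\circ_3}\lin\underbrace{\up{\up{\circ}{\bullet}}{\circ_4}\lin\circ\lin\cdots\lin\circ\lin\up{\circ}{\circ_3}}_{n}\lin\circ
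\]
\emph{or $H$ is tacnodal,}
\[
\circ_{n+1}\lin\circ\lin\bullet\lin\underbrace{\circ_3\lin\circ\lin\cdots\lin\circ\lin\up{\circ}{\circ_3}}_{n}\lin\circ
\]

\num{1.4.4.} \emph{$m=5$, $f$ is a $\QQ$-conic bundle, $H$ is nodal or cuspidal,}
\[
\Theta\lin\circ_5\lin\up{\up{\circ_3}{\circ}}{\circ}\lin\circ_3\lin\circ
\]

\emph{Conversely, each of these seven graphs occurs for every indicated $m$ and every $l\ge1$. The germ is of type {\rm(k3A)} exactly when $l=1$ and $H$ is not normal.}

\medskip
Case 1.4.1 has a counterpart with one non-Gorenstein point. At a point of type (IC) and index $5$ one has $X=\CC^3_{y_1,y_2,y_4}/\muu_5(2,3,1)$ and $C=\{y_1^3-y_2^2=y_4=0\}/\muu_5$.

\num{1.5. Theorem.} \emph{Let $(X,C)$ be an extremal curve germ of type {\rm(IC)} and index $5$ such that the equation of $H$ contains the term $y_1^2y_4$. Then either $f$ is flipping, or $f$ is divisorial, $T$ is of type $\mathrm A_1$, $\mult_o\Gamma=3$, and $\Delta(H,C)$ is}
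\[
\circ\lin\up{\bullet}{\circ}\lin\up{\circ}{\circ_3}\lin\up{\circ}{\circ_3}\lin\circ_4
\]
\emph{The divisorial case occurs.}

\medskip
This corrects \cite[Cor.~8.3.3]{KM92}, according to which no germ of type (IC) is divisorial. The hypothesis of Theorem 1.5 is the case $m=5$, $\lambda_1(P)\neq0$ of \cite[8.11]{KM92} and \cite[\S2]{MP14}. The possibility missed there is our Subcase 3.4. Since $f$ is birational in both alternatives, the classification of $\QQ$-conic bundles in \cite{MP14} is not affected.

\num{1.6.} We embed $H$ in $\PP(2,1,m-2,m)$ and show that, normal or not, it is governed along $C$ by two weighted forms (Proposition 2.5). A similar embedding appears for type (IA) in \cite{MP11}. The use of thickenings of $C$ and of a member of $|-2K_X|$ comes from \cite{Mor88,KM92}. Contractions onto a smooth curve were studied from the side of $Z$ in \cite{Tzi03,Tzi05,CCC24}, and the germs 1.4.2 fall within the scope of those papers; here the smoothness of $\Gamma$ is a conclusion. For singular curves in a smooth threefold see \cite{Duc16}.

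\section{The equation of $H$}

\num{2.1. Setup.} Let $(X,C)$ be of type (kAD) or (k3A). Put $L=-K_X$, and regard the maximal ideal $\mm\subset\OOO_{Z,o}$ as a space of functions on $X$.

The following facts are in \cite[2.2, 2.12, 2.13]{KM92}, \cite{Mor07} and \cite[Theorem 1.1, \S\S5--6]{MP09}. The point $P$ is a cyclic quotient and $L\cdot C=1/2m$. A general $F\in|L|$ contains $C$ and has singularities $\mathrm A_{m-1}$ at $P$ and $\mathrm D_{2l}$ at $R$. For $l=1$ this means $\mathrm A_1$ at $R$ and $\mathrm A_1$ at a third point $Q\in C$. The type is (k3A) exactly when $l=1$ and $X$ is singular at $Q$. Contracting $C\subset F$ gives a Du Val point $F_Z$ of type $\mathrm D_{m+2l}$, and $C$ is the $m$-th vertex from the end of the long arm. The only exception allowed in \cite{MP09} is a $\QQ$-conic bundle of type (k3A) with $m=3$ and $F_Z$ of type $\mathrm E_6$.

Since $L\cdot C=1/2m$, the group of $\QQ$-Cartier divisor classes of $X$ has no torsion. Hence $Z$ is smooth if $\dim Z=2$, and a birational $f$ is divisorial if and only if the normal surface $T$ is Du Val (see \cite[\S\S1, 2, 4]{MP19}). The scheme fiber of a $\QQ$-conic bundle has $L$-degree $2$, so its multiplicity along $C$ is $4m$. For every subscheme $V$ supported on $C$ we have
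\begin{equation}\tag{2.1.1}
H^1(\omega_X\otimes\OOO_V)=0\quad\text{if $V$ has multiplicity $<4m$ along $C$.}
\end{equation}
For birational $f$ this follows from $H^1(\omega_X)=0$. For a $\QQ$-conic bundle, non-vanishing would force $V\supset f^{-1}(o)$ by \cite[Theorem 4.4]{MP08}.

\num{2.2. Lemma.} \emph{The case $\mathrm E_6$ does not occur.}

\begin{proof}
In this case, by \cite[\S5]{MP09}, the orbifold conormal bundle of $C$ is $\omega\oplus\omega$, where $\omega=\omega_X|_C$. Moreover $(X,Q)$ is $w_1w_3+\delta(w_2,w_4)=0$, where $C$ is the $w_1$-axis and $\ord\delta=3$. Using the splitting, view the leading term $\delta_3$ as a cubic form with constant coefficients.

Let $g\in\mm$ have order $k\le4$ along $C$. Its leading form is a rational section of $(\omega^k)^{\oplus(k+1)}$, regular outside $Q$. Since $w_3=-\delta/w_1$, it has at most a simple pole at $Q$, with residue divisible by $\delta_3$. As $\deg\omega<0$, the leading form equals $\delta_3$ times a form with coefficients in $H^0(\omega^k(Q))$. In particular $k\ge3$. For $k=3$ the leading form is unique up to a constant, because $\deg\omega^3(Q)=1/2$.

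So there are coordinates on $Z$ of orders $\ge3$ and $\ge4$ along $C$, and if both bounds are attained, their leading forms have a common factor. The fiber then has multiplicity $>12=4m$, a contradiction.
\end{proof}

\num{2.3.} Give $b,c,d,w$ the degrees $2,-4,m-2,m$. Consider the quotient by $\CC^*$ of
\begin{equation}\tag{2.3.1}
d^2=c\,(w^2+c^{l-1}b^{m+2l-2}),\qquad (b,w)\ne(0,0),
\end{equation}
near the curve $c=d=0$. It has trivial canonical class. It has an $\mathrm A_{m-1}$-point at $b=0$, and its chart $b=1$ is $(dw)^2=c\,w^2(w^2+c^{l-1})$. The functions
\[
x=cb^2,\qquad y=c^ndw,\qquad z=c^{n+1}bw^2
\]
contract the curve to the $\mathrm D_{m+2l}$-point $z^2+x^{n+l}z=xy^2$. Thus this surface is the same partial resolution as $F$, and we identify the two.

A divisor class on $F$ is determined by its degree on $C$ and its local classes. Both $L|_F$ and $\OOO(1)$ have degree $1/2m$. This fixes the local class at $P$. It leaves two possibilities for the remaining local classes, and they are interchanged by the symmetry of $\mathrm D_{m+2l}$. So we may assume that $L|_F=\OOO(1)$.

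\num{2.4.} Let $s\in H^0(L)$ define $F$. By Kawamata--Viehweg vanishing, $H^1(kL)=0$ for $k\ge0$. Hence $b,d,w$ lift to sections of $2L$, $(m-2)L$, $mL$ on $X$. We are free to add a multiple of $s^2$ to $b$, and a form of degree $m-2$ in $b,s$ to $d$. Setting $w=1$ gives
\[
(X,P)=\CC^3_{b,s,d}/\muu_m(2,1,m-2),\qquad C=(b\text{-axis})/\muu_m .
\]
Setting $b=1$ gives the index-one double cover $U$ of $\{b\ne0\}$. On $U$ the functions $w,s,d$ are odd, and $C$ lifts to the $w$-line. Every $g\in\mm$ has at $P$ an expansion
\begin{equation}\tag{2.4.1}
g=\sum_{k\ge1}w^{-k}g_k(b,s,d),\qquad g_k\text{ a form of degree }km .
\end{equation}
By (2.3.1), the series $g(b,0,d)$ is divisible by $d^2$.

Call $h\in\mm$ \emph{normalized} if $h|_F=x+\lambda y+\lambda_1z+\cdots$. Then $h(b,0,d)=b^2d^2+\lambda d^m+\cdots$. A general element of $\mm$ is proportional to a normalized one with $\lambda\ne0$. Indeed, if $f$ is birational, then $\OOO_Z\to\OOO_{F_Z}$ is surjective. Otherwise $F_Z\to Z$ is a double cover of a smooth surface, so $\mm$ and $z$ generate the maximal ideal of $F_Z$.

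For normalized $h$ we have
\[
h_1=\alpha b^ns+\beta s^2d+s^3p(b,s^2)\quad(m\ge5),\qquad
h_1=\alpha bs+(\text{cubic in }s,d)\quad(m=3).
\]
If $m=3$, then $\alpha=0$. Indeed, $F$ is general, so the restriction of $h$ to a nearby member $s+\varepsilon d=0$ of $|L|$ also has no quadratic term. This is the only use we make of the generality of $F$.

Put $B=h_1(1,s,d)$, $A=h_2(1,s,d)$ and $\nn=(s,d)$. The polynomial $B$ is odd, and $A$ is even with quadratic part
\[
A_2=d^2+a_1sd+a_0s^2 .
\]
Let $I\subset\CC\{s,d\}$ be the ideal generated by all $g_k(1,s,d)$ with $g\in\mm$, $k\geq 1$.

\num{2.5. Proposition.} \emph{For any normalized $h$ we have $I=(A,B)$. Near each point of the $w$-line, the functions $w,s,d$ embed $\{h=0\}\subset U$ in $\CC^3$ as a hypersurface}
\[
wB+A+\theta=0,\qquad\theta\in\nn I\cdot\OOO_{\CC^3}.
\]
\emph{If $l=1$, then $X$ is singular at $Q$ if and only if $\alpha=0$.}

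\begin{proof}
On $U$ the surface $F$ is $d^2=x(w^2+x^{l-1})$, and $h|_F$ is $x$ times a function equal to $1$ on $C$. Therefore $w,s,d,h$ locally embed $U$ as a hypersurface
\[
\Phi(w,s,d)=h\cdot G(w,s,d,h),\qquad G(w,0,0,0)=\rho(w),
\]
where $\rho=w^2$ if $l\ge2$ and $\rho=w^2+1$ if $l=1$. Where $\rho\neq0$, every $g\in\mm$ is thus a power series in $s,d$ with coefficients holomorphic in $w$. Their expansions at $w=\infty$ are given by (2.4.1).

Let $I'$ be generated by the $h_k(1,s,d)$. By the identity theorem, $h\equiv0$ modulo $I'$. Hence $\Phi\equiv0$ modulo $I'$, and $\Phi\equiv\rho h$ modulo $\nn I'$. So $\rho h$ defines an entire function of $w$ with values in the finite-dimensional space $I'/\nn I'$. At infinity it is $wB+A+O(1/w)$. By Liouville's theorem it equals $wB+A$. This gives the form of $\Phi$. It also shows that all $h_k$ lie in $(A,B)+\nn I'$, so $I'=(A,B)$.

Any $g\in\mm$ is locally a holomorphic function of $w,s,d,h$. So modulo $I'$ its coefficients are entire in $w$. They vanish at infinity, and therefore $I=I'$. Finally, at $Q$ we have $G=0$, and the linear part of $\Phi$ is a non-zero multiple of $\alpha s$.
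\end{proof}

From now on $h$ is general and normalized, and $H=\{h=0\}$.

\num{2.6. Lemma.} (i) \emph{$I\not\subset(d,s^{m+2})$.}

(ii) \emph{If $\alpha=0$, then the cubic part $B_3$ of $B$ is not a multiple of $A_2$.}

\begin{proof}
Let $J\supset I$ be a $\muu_2$-invariant ideal of colength $<4m$. Let $\Lambda$ be the quotient of $\CC[b,s,d]$ by all forms $\varphi$ with $\varphi(1,s,d)\in J$. By Proposition 2.5, the sections $b,s,d,w$ embed $H$ in $\PP(2,1,m-2,m)$, and $H$ contains the cone $V=\operatorname{Proj}\Lambda[w]$. The covering $\{b\ne0\}$, $\{w\ne0\}$ gives
\[
H^1(V,\OOO(-1))=\bigoplus_{k\ge1}w^{-k}\bigl(\Lambda[b^{-1}]/\Lambda\bigr)_{km-1}.
\]
This vanishes by (2.1.1). For $k=1$ it says that the forms of degree $m-1$ span the even part of $\CC\{s,d\}/J$. These forms are spanned by $1,s^2,\dots,s^{m-1},sd$, together with $d^2$ if $m=3$.

If (i) fails, take $J=(d,s^{m+2})$; then $s^{m+1}$ is not in the span. If (ii) fails, take $J=(A)+\nn^5$, of colength $9$. The even part then has dimension $5$, while the span has dimension at most $4$.
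\end{proof}

Give $s,d$ the weights $n,1$. For $g\in\mm$ all terms of $g(0,s,d)$ have weight divisible by $m$. If $m\ge5$, the part of weight $m$ is $d\,q_g(s,d^n)$, where $q_g$ is a quadratic form. If $m=3$, it is a cubic form $q_g(s,d)$.

\num{2.7. Lemma.} \emph{For a suitable choice of $b$ the following hold.}

(i) \emph{If $m\ge7$, then $\beta\ne0$.}

(ii) \emph{The form $q_h$ is non-zero and has no multiple factor.}

\begin{proof}
Take general $g,g'\in\mm$ and put $\pi=(g,g'):X\to\CC^2$. We first arrange that $\{b=0\}$ is finite of degree $\le4$ over $\CC^2$ at $P$. For a $\QQ$-conic bundle this is clear.

Let $f$ be birational. The fibers of $\pi$ are curves, and $\pi|_F$ is proper of degree $2$. Embed $Z$ in an affine space with coordinate $\zeta$, and restrict to $|\zeta|\le r$, $|\pi|\le\delta$, where $\delta\ll r\ll1$. Then $F$ misses the compact set $|\zeta|=r$. So does the divisor $s^2+\varepsilon b=0$ for small $\varepsilon\ne0$. This divisor therefore contains no component of $\pi^{-1}(0)$. By Rouch\'e's theorem it meets a general fiber of $\pi$ in four points. Replace $b$ by $b+s^2/\varepsilon$.

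It follows that the intersection multiplicity $e$ of $g(0,s,d)$ and $g'(0,s,d)$ at $0\in\CC^2$ satisfies $e\le4m$.

(i) The invariants in $s,d$ are generated by $s^m$, $s^2d$, $sd^{n+1}$, $d^m$. If $\beta=0$ for general $h$, then both series lie in $(s^m,s^4d^2,sd^{n+1},d^m)$. For $n\ge3$ these four exponents lie on the Newton polygon of this ideal. So its multiplicity is $2m+2m+m$, and $e\ge5m$, a contradiction.

(ii) Otherwise, by Bertini's theorem, all forms $q_g$ are divisible by the square of one linear form. Let $m\ge5$. Then the forms are proportional, so a combination of $g$ and $g'$ has weighted order $\ge2m$. Hence $e\ge m\cdot2m/n>4m$. If $m=3$, give the linear form weight $5$ and a second coordinate weight $2$. Both series then have order $\ge12$, so $e\ge144/10>12$.
\end{proof}

\num{2.8. Resolution at $P$.} To a curve on a resolution of $(H,P)$ we attach the vector $m\cdot(\ord b,\ord s,\ord d)$. It lies in the lattice
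\[
N=\{(i,j,k)\in\mathbb Z^3: i\equiv2j,\ k\equiv-2j \bmod m\}.
\]
Suppose that $h$ is non-degenerate on the compact faces of its Newton polyhedron. Then the toric resolution \cite{Oka87}, taken with respect to $N$, is described as follows.
\begin{itemize}
\item A compact two-dimensional face gives one curve, whose vector is the primitive normal. Non-compact faces give the branches of $C$ and the other components of $bsd=0$.
\item A compact edge of lattice length $k$ gives $k$ chains joining the curves of the two adjacent faces. Their vectors form the minimal regular subdivision of the cone spanned by the two normals. Two vectors span a regular cone when their cross product is $m$ times a primitive invariant exponent.
\item If a compact curve has vector $v$ and weight $a$, then $av$ is the sum of the vectors of its neighbors, including the non-compact ones.
\end{itemize}
All the compact faces below have lattice width one, so all the curves are rational. To find the polyhedra, note that the invariant monomials are generated by
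\[
bd,\quad s^2d,\quad sd^{n+1},\quad d^m,\quad b^m,\quad b^{n-i}s^{2i+1}\ \ (0\le i\le n),
\]
and that $h$ has no terms $b^i$ or $b^id$.

One part of the graph occurs repeatedly. Put
\[
v_k=(2k+1,\ n+1+k,\ 2n-2k).
\]
The face through $s^2d$, $d^m$, $b^2d^2$ has normal $v_{n-1}$. The vectors along the edge $[s^2d,b^2d^2]$ are the $v_k$, and $2v_k=v_{k-1}+v_{k+1}$. The edge $[s^2d,d^m]$ is non-degenerate by Lemma 2.7(ii). It gives two $(-2)$-curves with vector $(m-1,n,1)$. The edge $[d^m,b^2d^2]$ gives a non-compact curve $(0,m,0)$. Since
\begin{equation}\tag{2.8.1}
2(m-1,n,1)+(0,m,0)=v_{n-1}+v_n,
\end{equation}
the weight of $v_{n-1}$ is one more than it would be if the chain went on to $v_n$.

Finally, the complete curves on a resolution of $H$ form a negative definite configuration if $f$ is birational, and a whole fiber otherwise. In both cases every proper subconfiguration is negative definite.

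\section{Case $\alpha\ne0$}

\num{3.1.} Here $m\ge5$ and $I=(s,d^2)$. By Proposition 2.5, $H$ is smooth along $C\setminus\{P,R\}$. At $R$ it is the quotient of an ordinary double point by $-1$, which is resolved by one $(-4)$-curve. Hence $H$ is normal. Since $K_H\cdot C<0$, the curve $C$ becomes a $(-1)$-curve on the minimal resolution.

\num{3.2. Subcase: $m\ge7$.} We have $\beta\ne0$. By changing $d$ we make the form $p$ general. The vertices of the polyhedron are $b^ns$, $s^m$, $s^2d$, $d^m$, $b^2d^2$. The normals of the compact faces are $v_{n-1}$, $v_1$ and $v_*=(2,1,m-2)$. Between $v_1$ and $C$ lie the $(-2)$-curves $(2,m+1,m-2)$ and $(1,3n+2,m-1)$. We have
\[
3v_1=v_2+v_*+(2,m+1,m-2),\qquad (n+2)v_*=v_1+(m,0,0)+n(0,0,m).
\]
So the graph is
\[
\circ_4\lin\bullet\lin\circ\lin\circ\lin\underbrace{\up{\circ_{n+2}}{\circ_3}\lin\circ\lin\cdots\lin\circ\lin\up{\circ}{\circ_3}}_{n-1}\lin\circ
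\]
It contracts to a $(-2)$-curve with three neighbors of weights $4,2,2$. Thus $f$ is birational and $T$ is not Du Val, so $f$ is flipping.

\medskip
Now let $m=5$. Use $u=\alpha s+d^2$ in place of $s$ as a coordinate at $P$. For the weights $(3,4,2)$ of $(b,u,d)$, the leading form of $h$ is
\begin{equation}\tag{3.2.1}
b^2u+d\,(\beta'u^2+\gamma'ud^2+\lambda'd^4),\qquad\gamma'^2\ne4\beta'\lambda',
\end{equation}
by Lemma 2.7(ii).

\num{3.3. Subcase: $m=5$, $\lambda'\ne0$.} The form (3.2.1) is irreducible. So the weighted blowup with weights $\frac15(3,4,2)$ gives a normal surface $H'\to H$ with one exceptional curve $\Xi$, and
\[
\Xi^2=-\frac{10\cdot5}{3\cdot4\cdot2}=-\frac{25}{12}.
\]
The curve $C$ passes through $(1:0:0)$, where $u$ can be eliminated. There $H'$ is the toric $\mathrm A_2$-point in the variables $b,d$ with boundary $\Xi+C$. The orders of $(b,d)$ along $\Xi$, the two $(-2)$-curves and $C$ are $\frac15(3,2)$, $\frac15(2,3)$, $\frac15(1,4)$, $(0,1)$. The two $(-2)$-curves have discrepancies $-4/5$ and $-2/5$ over $H$, so $C$ becomes a $(-1)$-curve on this resolution too. On $H$ we get
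\[
C^2=-1+\frac14+\frac23+\frac{(1/3)^2}{25/12}=-\frac3{100}.
\]
Hence $f$ is birational and $K_H\equiv\frac{10}3C$. The coefficient is not an integer, so $T$ is not Du Val and $f$ is flipping.

\num{3.4. Subcase: $m=5$, $\lambda'=0$.} We show that 1.4.1 holds. Here $\beta'\gamma'\ne0$. A formal change $u\mapsto u+\varphi(b,d)$ removes from $\psi=h(b,0,d)$ all terms divisible by $b^2$. Indeed, one can remove them in order of increasing degree, because $b^2$ is the term of lowest degree in $\partial h/\partial u(b,0,d)$. This does not alter (3.2.1).

Since $H$ is normal, $\psi\ne0$. Its leading term for the weights $(3,2)$ is $d^{5k}$ or $bd^{5k+1}$, of weight $5\nu$ with $\nu\ge3$. In the second case, a change $b\mapsto b+\kappa d^4$ makes $d^{5k+5}$ appear. A change $d\mapsto d+\kappa'bu+\kappa''u^3$ makes the coefficients of $bu^3$ and $u^5$ general.

Now $h$ is non-degenerate. The vertices are $b^2u$, $u^5$, $du^2$, $d^3u$ and the one or two terms of $\psi$ just named. We get the following curves.
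\begin{itemize}
\item The curve $(2,1,3)$, of weight $4$, meets the curve $(3,4,2)$, of weight $3$. The latter carries the $(-2)$-curve $(4,2,1)$.
\item A chain of $\nu-3$ curves $(3,9,2),(3,14,2),\dots$ of weight $2$ joins $(3,4,2)$ to the curve $v=(3,5\nu-6,2)$, of weight $3$.
\item The curve $v$ carries one $(-2)$-curve, namely $(4,5k-3,1)$ or $(4,5k+2,1)$ in the respective cases.
\item Two $(-2)$-curves $(2,*,3)$, $(1,*,4)$ join $v$ to $C$. The first is $(2,15k-4,3)$ or $(2,15k+1,3)$, respectively.
\end{itemize}
Contract $C$, the last two curves, and the curve over $R$. Then $v$ becomes a $(-1)$-curve. If $\nu>3$, it meets two $(-2)$-curves, which contradicts negative definiteness. So $\nu=3$, and we have the graph 1.4.1. It contracts to a single $(-2)$-curve. Hence $T$ is of type $\mathrm A_1$ and $f$ is divisorial.

\num{3.4.1.} For divisorial $f$ write $K_X=f^*K_Z+E$. The cycle $E\cdot H$ is a limit of $\mult_o\Gamma$ general fibers of $E\to\Gamma$, each of $L$-degree $1$. Thus
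\[
\mult_o\Gamma=L\cdot E\cdot H,\qquad K_H=f^*K_T+E|_H .
\]
In the graph 1.4.1 the successive blowups have discrepancies $1,2,3,6,7,14,22,30$, the last being that of $C$. So $\mult_o\Gamma=30/10=3$.

\num{3.5. Proof of Theorem 1.5; classification.} Put $(b,s,d)=(y_1,y_4,y_2)$. We may assume that $F=\{s=0\}$ is a general member of $|L|$. Then $F_Z$ is of type $\mathrm D_5$ with $C$ at the end of a short arm, $L\cdot C=1/5$, and $\{b=0\}\in|2L|$ \cite[2.10]{KM92}, \cite[\S3]{MP09}. Since $C$ has coefficient $1$ in the fundamental cycle, $H$ is normal and smooth outside $P$.

Lemma 2.7 holds with the same proof. The function $h$ vanishes on $C$, so it has no term $bd$. Its leading form is therefore (3.2.1), with $u=\alpha s+\mu d^2$ for some $\mu$. Along $C$ the functions $b,d$ have orders $2/5$, $3/5$, and $\ord u\ge6/5$. So in both 3.3 and 3.4 the $(-1)$-curve $C$ now meets the curve $(2,*,3)$ transversally.

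If $\lambda'\ne0$, then
\[
C^2=-1+\frac23+\frac{(2/3)^2}{25/12}=-\frac3{25},\qquad K_H\equiv\frac53C,
\]
and $f$ is flipping. If $\lambda'=0$, contracting $C$, $(2,*,3)$ and $(1,*,4)$ again makes $v$ a $(-1)$-curve. So $\nu=3$, the graph is the stated one, and $T$ is of type $\mathrm A_1$. The discrepancy of $C$ is $15$, so $\mult_o\Gamma=3$. Existence is proved in 5.3. \qed

\section{Case $\alpha=0$}

\num{4.1.} Here $I\subset\nn^2$, so $H$ is singular along $C$. Until 4.6 we assume that $m=3$ or $\beta\ne0$.

Choose $d$ so that $d$ divides $h_1$. For $m\ge5$ this means $h_1=\beta s^2d$. For $m=3$ the cubic $B=h_1$ has distinct factors, and by Lemma 2.6(ii) at most one of them divides $A_2$. If there is such a factor, we take it as $d$. In all cases the coefficient $\beta$ of $s^2d$ is now non-zero. Put
\[
2j=\ord A(s,0).
\]
Then $1\le j\le n+1$ by Lemma 2.6(i), and $I$ has colength $2j+4$. By Proposition 2.5, $h(b,s,0)$ is divisible by $s^{2j}$.

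The self-intersection numbers of the curves over $C$ will be computed from the divisor of the function $t=s^2/b$. On $H\cap\{b\neq 0\}$ it vanishes only along $C$. It has order $1$ along $v_0$ and along the curves
\[
v_i'=v_0+(0,0,im).
\]

\num{4.2. Subcase: $A_2$ is not a square.} By Proposition 2.5, the preimage of $H$ in $U$ has two smooth branches along the whole $w$-line. So $H$ is nodal. Its normalization contains two curves $C_1$, $C_2$ over $C$, each with an $\mathrm A_1$-point $\CC^2_{w,s}/\muu_2$ over $R$.

At $P$ make a local change $d\mapsto d+s^{2j}\varphi(b,s)$, with $\varphi$ a general form of degree $2m-2-2j$. Then $h_2(b,s,0)/s^{2j}$ is general and $h$ is non-degenerate. The polyhedron is spanned by
\[
s^2d,\quad d^m,\quad b^2d^2,\quad b^{n+1}sd,\quad b^{m-j}s^{2j},\quad s^{2m}.
\]
The normals of the compact faces are $v_{n-1}$, $v_0$, $v'_{j-1}$ and $v_*=(2,1,2m-2)$. The resolution contains the chain
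\[
v_*,\ v'_{j-1},\dots,v'_1,\ v_0,\ v_1,\dots,v_{n-1}.
\]
The curves $C_1$, $C_2$ have vectors $c_1=(0,m,m)$, $c_2=(0,m,(2j-1)m)$, and they meet $v_0$, $v'_{j-1}$, respectively. The weights other than $2$ are given by (2.8.1) and
\begin{gather*}
(n+1)v_*=v'_{j-1}+(m,0,0)+(m-j)(0,0,m),\\
5v_0=v_1+v_*+c_1+c_2\quad(j=1),\\
4v_0=v_1+v_1'+c_1,\qquad 3v'_{j-1}=v'_{j-2}+v_*+c_2\quad(j\ge2).
\end{gather*}
The function $t$ has order $2$ along $C_i$ and order $1$ along both of its neighbors. So $C_i^2=-1$. For $j=1$ and $j=2$ we obtain the nodal graphs 1.4.2 and 1.4.3.

\num{4.3. Subcase: $A_2$ is a square and $j=1$.} Change $d$ again so that $A_2=d^2$. Then $B$ contains $s^3$, and $I\subset(d^2,s^2d,s^3)$. Substitute $d=se$ in Proposition 2.5. The equation becomes
\[
e^2\cdot(\text{unit})+s\,w'=0,\qquad w'\equiv\kappa w \bmod (s,e),\quad\kappa\ne0 .
\]
This is the normalization, and $H$ is cuspidal. The only singular point is $w=0$. Since $e$ is even, its quotient is the $\mathrm A_3$-point $t\,w'^2=e^4$. The curve over $C$ meets an end of the $\mathrm A_3$-chain.

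By adding a multiple of $s^3$ to $d$ we make $h_1(b,s,0)/s^3$ general. Then $h$ is non-degenerate, with polyhedron spanned by $s^2d$, $d^m$, $b^2d^2$, $b^{n-1}s^3$, $s^m$. We get the chain $v_*,v_0,\dots,v_{n-1}$ with $v_*=(2,1,m-2)$. (For $m=3$ the curve $v_*$ comes from the third factor of $B$.) The curve over $C$ has vector $c=(0,2m,3m)$, and
\[
(n+1)v_*=v_0+(m,0,0)+(n-1)(0,0,m),\qquad 5v_0=v_1+v_*+c .
\]
The function $t$ has order $4$ along this curve and orders $1$ and $3$ along its neighbors. So it is a $(-1)$-curve, and we obtain the cuspidal graph 1.4.2.

\num{4.4. Subcase: $A_2$ is a square and $j\ge2$.} Now $A_2=d^2$ and $I\subset(d^2,s^2d,s^{2j})$. The substitution $d=s^2e$ gives the normalization
\[
e^2+\beta we+as^{2j-4}\equiv0 \mod (se,\ s^{2j-3}),\qquad a\ne0 .
\]
Thus $H$ is tacnodal. If $j=2$, this surface is smooth, $\muu_2$ acts freely on it, and the curve $s=0$ is irreducible and rational. If $j\ge3$, there are two curves $C_1$, $C_2$ over $C$. They meet at the point $\{ew'=s^{2j-4}\}/\muu_2(1,1,1)$. Its resolution is a chain of $j-2$ curves joining $C_1$ to $C_2$, with weights $3,2,\dots,2,3$, or with the single weight $4$ if $j=3$.

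At $P$ make the same change as in 4.2. The polyhedron is the one found there, without $b^{n+1}sd$. It gives two disjoint chains, $v_0,\dots,v_{n-1}$ and $v'_{j-1},v_*$. They meet the branches $c_1=(0,m,2m)$ and $c_2=(0,m,(2j-2)m)$ over $C$. The weight of $v_*$ is again $n+1$, and
\[
3v_0=v_1+c_1,\qquad 2v'_{j-1}=v_*+c_2 .
\]
As in 4.2, the curves over $C$ are $(-1)$-curves. For $j=2$ we obtain the tacnodal graph 1.4.3.

\num{4.5.} Contract the black vertices in 4.2--4.4. In 4.2 and 4.3 contract the curves over $R$ as well. If $n=j=1$, the diagram $\mathrm D_4$ remains. In all other cases we arrive at
\[
\circ_{n+1}\lin\underbrace{\circ_1\lin\circ\lin\cdots\lin\circ}_{n+j-2}\lin\up{\circ}{\circ_3}\lin\circ
\qquad\text{and then at}\qquad
\circ_{3-j}\lin\up{\circ}{\circ}\lin\circ
\]
By 2.8, $j\ge3$ is impossible. If $j=2$, the configuration is a whole fiber, so $f$ is a $\QQ$-conic bundle and 1.4.3 holds.

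If $j=1$, then $T$ is of type $\mathrm D_4$ and $f$ is divisorial. The curve $v_0$ has discrepancy $n-1$ over $T$. In the nodal case, $C_1$ and $C_2$ have discrepancy $2n$ and coefficient $1$ in the conductor. In the cuspidal case, the curve over $C$ has discrepancy $4n$ and coefficient $2$ in the conductor. In both cases $E\cdot H=2mC$. By 3.4.1 the curve $\Gamma$ is smooth, and 1.4.2 holds.

\num{4.6. Subcase: $m\ge5$ and $\beta=0$.} By Lemma 2.7, $m=5$ and $h$ contains $sd^3$. By Lemma 2.6(ii), it contains $bs^3$. After adding a multiple of $s^2$ to $b$, it contains $s^5$. Choose $d$ so that $a_0\ne0$ if $A_2$ is not a square, and $A_2=d^2$ otherwise. Outside $P$, the surface $H$ is then as in 4.2 or 4.3, respectively.

At $P$ the function $h$ is non-degenerate. The vertices are $d^5$, $sd^3$, $s^5$, $bs^3$, $b^2d^2$, and also $b^4s^2$ in the nodal case. The exceptional curves are
\[
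\begin{array}{c|cccccc}
\text{vector}&(1,3,4)&(5,5,5)&(6,3,4)&(2,1,3)&(3,4,2)&(4,2,1)\\\hline
\text{weight}&5&2&2&3&3&2
\end{array}
\]
The curve $(5,5,5)$ meets $(1,3,4)$, $(6,3,4)$ and $(3,4,2)$. The last two meet $(2,1,3)$ and $(4,2,1)$, respectively. The curves over $C$ meet $v_0=(1,3,4)$ and are $(-1)$-curves as before. This is the graph 1.4.4. It contracts to a curve of self-intersection $0$, so $f$ is a $\QQ$-conic bundle.

Together with the last assertion of Proposition 2.5, this proves Theorem 1.4 except for existence.

\section{Examples}

\num{5.1.} In the examples below $-K_X=\OOO(1)$. For $l\ge1$ the divisor $F=\{s=0\}$ is the surface (2.3.1), and $x$ is a normalized function. By inversion of adjunction, $X$ is terminal as soon as its singularities are isolated.

Suppose that such an $(X,C)$ is extremal. No function on $X$ has a quadratic term at $P$: the term $bd$ is excluded by 2.4, and for $m=3$ the term $bs$ is excluded by Proposition 2.5, since we shall have $I\subset\nn^2$. On a germ of type (k2A) the point $F_Z$ is of type $\mathrm A$, and a general function does have such a term. So $(X,C)$ is of type (kAD) or (k3A), and Sections 2--4 apply with our $F$.

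\num{5.2. Example.} For $m\ge3$ and $l\ge1$, let $X\subset\PP(2,1,m-2,m)\times\CC_x$ be the germ along $C=\{s=d=x=0\}$ of
\[
x(w^2+x^{l-1}b^m)=b^2d^2-ws^2d-b^{m-2}s^4+\varepsilon_1b^{n+1}sd+\varepsilon_2b^{m-1}s^2 .
\]
First let $\varepsilon_1=\varepsilon_2=0$. In the chart $b=1$ the equation is
\[
(d-\tfrac12ws^2)^2=xw^2+x^l+(1+\tfrac14w^2)s^4,
\]
so the singularities along $C$ are isolated. We construct a second function by a recursion in the spirit of \cite{Mor02}. Define meromorphic sections $u_i$ of degree $m-2i$ by
\[
u_0=w,\qquad u_1=d,\qquad b^2u_{i+1}=s^2u_i+xu_{i-1}.
\]
The sections $p_i=du_i-wu_{i+1}$ satisfy the same recursion, with $p_0=0$ and $p_1=b^{m-4}(s^4+x^lb^2)$. Hence
\[
p_i=b^{2(n-i)-1}\bigl(s^{2i+2}+b^2(\cdots)\bigr),\qquad i\ge1 .
\]
In the chart $w=1$ it follows that $u_i$ is holomorphic with $u_i\equiv d^i\bmod b$ for $i\le n$, and that $u_{n+1}+s^{m+1}/b$ is holomorphic. Also $x\equiv-s^2d\bmod b$. Therefore
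\[
y=u_nu_{n+1}+(-x)^ns^2/b
\]
is a holomorphic function on $X$.

On $\{x=0\}$ we have $y=d^2(s/b)^{4n-2}$ and $d(b^2d-ws^2)=b^{m-2}s^4$. So where $b\ne0$, the function $y$ vanishes only on $C$. The locus $x=b=0$ is the union of the $d$-axis and the $s$-axis, on which $y=d^m$ and $y=s^{2m}$. Thus $\{x=y=0\}=C$, and $(X,C)$ is a $\QQ$-conic bundle germ.

The contraction extends to small deformations of $X$ \cite[Theorem 3.2]{MP11}, and each component of a fiber is itself an extremal curve germ \cite[Cor.~1.5]{Mor88}. So $(X,C)$ remains extremal along the families below, for small $\varepsilon\neq0$. The coefficient of $s^2d$ in $x$ is non-zero, and by Proposition 2.5
\[
I=(s^2d,\ d^2+\varepsilon_1sd+\varepsilon_2s^2-s^4).
\]
This ideal determines $A_2$ and $j$. We obtain:
\[
\begin{array}{c|cccc}
(\varepsilon_1,\varepsilon_2)&(0,\varepsilon)&(2\varepsilon,\varepsilon^2)&(\varepsilon,0)&(0,0)\\\hline
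\text{case}&1.4.2&1.4.2&1.4.3&1.4.3\\
H&\text{nodal}&\text{cuspidal}&\text{nodal}&\text{tacnodal}
\end{array}
\]

\num{5.2.1. Remark.} In the first two columns $(X,C)$ is divisorial, so the fiber of the deformed $\QQ$-conic bundle is reducible. For $l=1$ we get reducible germs with a component of type (k3A). This is the one case of \cite[Theorem 1.1]{MP24} whose existence is left open there.

\num{5.3. Example.} Let $m=5$ and $l\ge0$. Add a variable $u$ of degree $1$, put $a=x^lb+\kappa s^2$, and define $X\subset\PP(2,1,3,5,1)\times\CC_x$ by
\[
xw=b^2u-sud-bs^3,\qquad (u-\alpha s)w=d^2-b^2a .
\]
Let $C=\{s=u=x=0\}_{\rm red}$, and let $\alpha,\kappa$ be small. If $l=0$, then $C$ is the curve $d^2=b^3$, the point $P$ is of type (IC), and $X$ is smooth elsewhere along $C$. If $l\ge1$ and $\alpha=\kappa=0$, the chart $b=1$ is
\[
xw^2+ws^3=(1-sd)(d^2-x^l),
\]
which has isolated singularities along $C$. This persists for small $\alpha,\kappa$.

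Put $r=\bigl(xd+su(u-\alpha s)\bigr)/b$ and $y=(ur-xs^2)/b$. The equations give
\[
wr=bdu-s^3d-absu,\qquad wy=du^2-asu^2-bs^2u+s^5 .
\]
So $y$ is a holomorphic function on $X$.

\num{5.3.1.} Let $\alpha=0$. Where $x=0$ and $b\ne0$, we have $y=su^3/b^2$ and $u(b^2-sd)=bs^3$, so $y$ vanishes only on $C$. Where $b=0$ and $w=1$, we have $x=-sd^3$ and $y=d^5-\kappa s^3d^4+s^5$. Hence $\{x=y=0\}=C$, and $(X,C)$ is a $\QQ$-conic bundle germ.

For $l\ge1$ the ideal $I=(s^3,\ d^2-\kappa s^2)$ has colength $6$, whereas in case 1.4.3 the colength is $8$. So we are in case 1.4.4. The surface $H$ is nodal if $\kappa\ne0$ and cuspidal if $\kappa=0$.

\num{5.3.2.} Let $\kappa=0$ and $\alpha\ne0$. For small $\alpha$ the map $(x,y)$ is still proper with one-dimensional fibers, and $C$ is a component of a fiber. So $(X,C)$ is an extremal curve germ; let $f$ be its contraction. In the coordinates $b,u,d$ at $P$, the surface $H_0=\{x=0\}$ is
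\[
b^2u-\alpha^{-1}du(u-\delta)-\alpha^{-3}b(u-\delta)^3=0,
\]
where $\delta=d^2$ if $l\ge1$ and $\delta=d^2-b^3$ if $l=0$.

This equation is of the form 3.4 with $\nu=3$. The computations in 3.1, 3.4 and 3.5 show that $H_0$ is normal and that $C$ contracts on it to an $\mathrm A_1$-point. Thus $f$ is birational. Since $R^1f_*\OOO_X=0$, this $\mathrm A_1$-point is the Cartier divisor $\{x=0\}\subset Z$. Hence $Z$ is Gorenstein and $f$ is divisorial.

For $l\ge1$ we obtain case 1.4.1, and for $l=0$ the divisorial germ of type (IC). Theorems 1.4 and 1.5 are proved.

\end{document}
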